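# Exact Summaries for Disjunctive Timed Networks with Arbitrary Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disjunctive timed network (DTN) consists of arbitrarily many copies of a timed automaton, whose transitions may require another copy to be in a given location. André, Eichler, Jacobs and Karra described the local computations of a DTN by a summary automaton, provided that these guard locations have no invariants. Later work removed the proviso for finite traces. We describe *all* local computations, finite and infinite, with no restriction on invariants, clocks or timelocks. In general, no timed automaton can do this. Our summary is a finite table of periodic sets and nested monotonicity patterns, computable in doubly exponential time. For $k$ clocks, patterns of length $2k+5$ suffice, and linear length is necessary.

## 1 Introduction

Parameterized verification asks whether a system is correct for every number of processes. For local properties, it suffices to know what a few processes can do with the help of arbitrarily many others. In a DTN, this help consists of occupying certain locations at certain times.

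If guard locations have no invariants, a helper can wait in such a location forever. André, Eichler, Jacobs and Karra [4] used this to replace each location guard by a lower bound on global time. The resulting *summary automaton* has exactly the local computations of the network. They also treated some one-clock automata with invariants, and left the general case open.

With invariants, a helper may have to leave, and it may be unable to return. It may also need helpers of its own merely to let time pass. An infinite computation must nevertheless be served by finitely many processes. We determine exactly when this is possible.

**Motivating Example: Beacons.** Consider a one-clock automaton with an initial location $\mathit{idle}$, a location $\mathit{wait}$ with invariant $x\le1$, and a location $q$ with invariant $x\le0$. A process may move from $\mathit{idle}$ to $\mathit{wait}$, resetting $x$. Whenever $x=1$, it resets $x$, visits $q$ and returns to $\mathit{wait}$. Finally, $\mathit{idle}$ has a self-loop guarded by $q$.

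An idle process can take this loop at any finite set of times in $[1,\infty)$. It can take it along a divergent sequence of such times if and only if the sequence has finitely many fractional parts. Thus the finite traces do not determine the infinite ones. With more clocks, a helper may only be able to serve increasing fractional parts, or increasing blocks of decreasing ones, and so on.

**Contributions.**

1. For every DTN we compute a finite *summary table*. A time-divergent computation of $m$ processes is possible in the network if and only if its guard requests form a finite union of sets that fit entries of the table (Theorem 1).
2. We characterize the remaining computations, finite or Zeno, by regular conditions (Theorem 2). Together, the two theorems extend the summary theorem of [4] to all DTNs.
3. We show that it is decidable whether one DTN can serve every set of requests that another can serve (Corollary 2).
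4. We show that tables cannot be replaced by timed automata, and that our bound on pattern length is optimal up to a constant factor (Propositions 1 and 2).

**Related work.** Spalazzi and Spegni [11] proved cutoffs for DTNs without invariants on guard locations, and showed that cutoffs fail in general. The closest work after [4] is by André, Jacobs, Karra and Sankur [5]. They allow arbitrary invariants and construct a summary timed automaton for *finite* local traces. We share their observation that a single guard can be supplied anywhere in an open unit interval once it can be supplied somewhere in it. The example shows that this does not extend to infinitely many guards at once. DTNs with timing parameters are studied in [6].

For rendezvous networks without a controller, Abdulla et al. [1] treat safety with one dense clock. Aminof et al. [3] describe infinite executions in discrete time by B-automata. Fractional parts, which are our main difficulty, do not arise in discrete time.

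We use regions [2], the correspondence between clocks and ordered registers [7], factorization forests [10], and two-way automata [12]. The two-sided saturation in Lemma 9 resembles the use of forward and backward firing sets for continuous Petri nets [8]. The pigeonhole argument in Proposition 2 is familiar from unsplittable permutation classes [9].

**Outline.** Section 2 defines the model and summary tables. Section 3 decomposes request sets into patterns, and Section 4 computes the summary. Section 5 proves the lower bounds, and Section 6 concludes.

## 2 Preliminaries

**Guarded Timed Automaton (gTA).** A gTA $A$ has a finite set $Q$ of locations, an initial location, $k$ clocks, an invariant for each location, and finitely many transitions $(q,g,r,\gamma,q')$. Here $g$ is a clock guard, $r$ is a set of clocks to reset, and $\gamma\in Q\cup\{\top\}$ is a *location guard*. Clock guards and invariants are conjunctions of constraints $x\sim c$ and $x\sim y+c$, with $c\in\mathbb N$ in binary. Every location has an unguarded *stuttering* transition that changes nothing. We assume that the initial invariant holds when all clocks are $0$.

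**Disjunctive Timed Network.** The network $A^n$ has $n$ processes, which start in the initial location with all clocks $0$. Time passes for all of them together, and all invariants must hold throughout. A transition with $\gamma\ne\top$ requires another process to be in $\gamma$. In $\mathit{UG}(A)$, location guards are kept as labels but are not checked.

The *horizon* of a computation is the set of times it reaches. It has the form $[0,T]$, $[0,T)$ or $[0,\infty)$. In the last case the computation is *divergent*. We identify computations that have the same horizon and differ only by stuttering. As in [4], $\mathcal L|_{[1,m]}(A^\infty)$ is the set of projections onto the first $m$ processes of the computations of $A^n$, over all $n\ge m$.

### 2.1 Requests and Coverability

For a computation $\pi$ of $\mathit{UG}(A)^m$, let $\mathrm{Req}(\pi)$ be the set of pairs $(q,t)$ such that $\pi$ takes a transition with location guard $q$ at time $t$.

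A network computation *covers* $(q,t)$ if at time $t$ it passes through a configuration containing $q$. A set of pairs is *$H$-coverable* if a single computation of some $A^n$, with horizon $H$, covers all of them. For $H=[0,\infty)$ we simply say *coverable*. A set is *locally finite* if it has finitely many elements in every bounded time interval.

**Lemma 1.** *The $H$-coverable sets are closed under finite unions. A computation $\pi$ of $\mathit{UG}(A)^m$ with horizon $H$ is in $\mathcal L|_{[1,m]}(A^\infty)$ if and only if $\mathrm{Req}(\pi)$ is $H$-coverable.*

*Proof.* Computations with the same horizon can run side by side, which gives the first claim. A network computation that projects to $\pi$ covers $\mathrm{Req}(\pi)$.

Conversely, run $\pi$ alongside one copy of a covering computation for each $q\in Q$. Whenever $(q,t)\in\mathrm{Req}(\pi)$, pause the copy for $q$ at time $t$ in a configuration containing $q$, while $\pi$ takes all its steps of time $t$. ∎

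### 2.2 Summary Tables

The *row* of a time $t$ is $\mathrm{row}(t)=\lfloor t\rfloor$, and its *phase* is $\mathrm{ph}(t)=t-\lfloor t\rfloor$.

**Patterns.** We read the letters $\uparrow,\downarrow,=,*$ as the relations "less than", "greater than", "equal to" and "always true". A further letter $\mathsf b$ stands for a burst. A set of times has

- pattern $\varepsilon$ if it has at most one element;
- pattern $\mathsf b$ if it is finite and lies in one row;
- pattern $Rw$, for $R\in\{\uparrow,\downarrow,=,*\}$, if it is the union of a finite or infinite sequence of finite *blocks* $X_1,X_2,\dots$ of pattern $w$ such that
$$\mathrm{row}(s)<\mathrm{row}(t)\quad\text{and}\quad \mathrm{ph}(s)\mathrel R\mathrm{ph}(t)\qquad\text{for all } s\in X_i,\ t\in X_j,\ i<j.$$

**Zones and Modes.** A set of phases lies in zone $\mathsf{int}$ if it is contained in $\{0\}$. It lies in zone $\mathsf{mid}$, $\mathsf{low}$ or $\mathsf{high}$ if, for some $\eta>0$, it is contained in $[\eta,1-\eta]$, $(0,1-\eta]$ or $[\eta,1)$, respectively.

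A *mode* is a pair $\mu=(w,\zeta)$ of a pattern and a zone. The pattern has the form $w=vz\neq\mathsf b$, where $v$ is a word over $\{\uparrow,\downarrow\}$ and $z\in\{\varepsilon,\ \mathsf b,\ =,\ *,\ *\mathsf b\}$. In addition:

- zone $\mathsf{int}$ requires $w\in\{\varepsilon,=\}$;
- zone $\mathsf{high}$ requires $w$ to begin with $\uparrow$ or $*$;
- zone $\mathsf{low}$ requires $w$ to begin with $\downarrow$ or $*$.

The two modes with $w=\varepsilon$ are the *point modes*. A set of times has mode $\mu$ if it has pattern $w$ and its phases lie in zone $\zeta$. Its subsets then have mode $\mu$ too.

We call $\mu$ *available for $q$ on $S\subseteq\mathbb N$* if $\{q\}\times X$ is coverable for every $X$ of mode $\mu$ with rows in $S$. If $S$ is infinite and $w\ne\varepsilon$, it suffices to check infinite $X$, since every finite one can be extended.

**Tables.** An *entry* is a triple $(q,\mu,r+P\mathbb N)$, where $P=0$ is allowed only for point modes. A set *fits* the entry if it is $\{q\}\times X$ for some $X$ of mode $\mu$ with rows in $r+P\mathbb N$. A *table* is a finite set of entries. It *summarizes* $A$ if the locally finite coverable sets are exactly the finite unions of sets that fit its entries.

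**Example 1.** For the beacons, location $q$ is described by the modes $(=,\mathsf{int})$ and $(=,\mathsf{mid})$ on the rows $1+\mathbb N$. In the setting of [4], a guard location with minimal reachability time $\delta$ is described by $(=,\mathsf{int})$, $(*\mathsf b,\mathsf{low})$ and $(*\mathsf b,\mathsf{high})$ on the rows $\delta+\mathbb N$.

### 2.3 Symbolic Semantics

**Registers.** We give each process $K=k+1$ registers. They hold the phase of the last reset of each clock and the phase $\mathit{now}$ of its last event. The *control state* records the location and the differences between the current row and the rows of these resets, pairwise, truncated at the largest constant plus one. We treat $0$ as an additional constant register.

An *event* is a transition taken at a phase $\varphi\ge\mathit{now}$. A *tick* is a stuttering event at the next integer time. Invariants are convex, so it suffices to check them just before and after events. Whether an event is allowed therefore depends only on the control state and on the order type of $\varphi$ and the registers. In particular, runs make sense over any linear order of phases with least element $0$.

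**Plans.** A *plan* for $n$ processes is a sequence of common ticks and *stages*. In a stage, each process performs finitely many events, possibly none, with strictly increasing *stamps*. A stamp is a pair of a phase and a tie-breaker from some linear order, and stamps are compared lexicographically. We require that

- the events of each process form a run from the initial configuration, and
- every event with location guard $q$ is matched by a stuttering event in $q$, in the same stage and with the same stamp.

A *cut* is a position between two ticks or stages. Different processes may have different values of $\mathit{now}$ at a cut.

Every computation gives a *lock-step* plan, in which each step is a stage where all other processes stutter. If the computation covers $(q,t)$, we may insert a stuttering stage at that moment. We call the cut after it *the cut of $t$*.

**Lemma 2.** *Consider a plan over $[0,1)$. Suppose that it is finite and all processes end at the same time, or that the event times of all processes tend to the same limit $T\le\infty$ without attaining it. Then its events form a network computation. If a process is in $q$ at a cut in row $r$, this computation covers $(q,r+\mathit{now})$.*

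*Proof.* Sort the events by time, then by position in the plan, then by tie-breaker. These keys increase strictly along each process, and each event has finitely many predecessors. A process that stutters in $q$ with some key has no other event with that key. It therefore stays in $q$ while all events with that key are executed, in any order. ∎

**Paths.** A *vertex* consists of the control states of all processes and the order type of all registers. An *edge* is a tick or a stage, given up to the order type of its phases and the registers before it.

A path has a *variable* for each initial register and for each phase of each stage. Its order types impose equalities and strict inequalities on these variables. A relation is *forced* if it follows from a chain of these constraints. A *realization* is a solution in $[0,1)$. Every realization of a path from the initial vertex is a plan.

**Lemma 3.** *Every path has a realization that separates all variables not forced equal. A chain that crosses a cut passes through a register at that cut. A relation forced between variables of a subpath is forced by that subpath alone.*

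*Proof.* By density, an edge can be taken from every register valuation of its source vertex. Hence all finite prefixes are realizable, and the forced order is a countable partial order on equality classes. A linear extension of it embeds into $[0,1)$.

A constraint links the two sides of a cut only through a register at the cut. These registers are totally ordered, so any excursion beyond a cut can be replaced by a direct comparison. ∎

In a lock-step path, the *$p$-constraints* are those that involve only the registers of process $p$, the constant $0$ and the current phase. They suffice for the run of $p$ to be valid, and Lemma 3 holds for them too.

The *profile* of a finite lock-step path records its end vertices, whether it has a tick, and the relations forced between its initial and final registers. It also records, for each $p$, those relations forced by the $p$-constraints alone; this part is the *$p$-profile*. By Lemma 3, profiles form a finite semigroup, with a zero for undefined products.

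## 3 Decomposing Coverable Sets

### 3.1 Flowers

Fix $q$ and a mode $\mu=(R_1\cdots R_d,\zeta)$ with $d\ge1$. Consider a path $\ell_0$ from the initial vertex to a vertex at which a distinguished process is in $q$. Consider also cycles $\ell_1,\dots,\ell_d$ at that vertex, where $\ell_j$ has a tick if and only if $R_j\neq\mathsf b$.

An *itinerary* is a path $\ell_0\ell_{j_1}\ell_{j_2}\cdots$ that uses $\ell_1$ infinitely often. Each junction between its factors has a *mark*, the variable held in $\mathit{now}$ by the distinguished process. The *level* of two marks is the least index of a cycle between them. Reading $\mathsf b$ as $\uparrow$, we call these paths a *flower* for $(q,\mu)$ if every itinerary satisfies the following conditions.

- **(F1)** If a relation is forced from an earlier to a later mark of level $j$, it is $R_j$. In particular, none is forced if $R_j=*$.
- **(F2)** The marks are $0$ if and only if $\zeta=\mathsf{int}$.
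- **(F3)** If $\zeta=\mathsf{high}$, no variable is forced weakly above infinitely many marks. If $\zeta=\mathsf{low}$, no nonzero variable is forced weakly below infinitely many marks.

**Lemma 4.** *Consider a flower for $(q,\mu)$.*

1. *Assign target phases to some marks of an itinerary, so that the targets lie in zone $\zeta$ and the targets of marks of level $j$ are related by $R_j$. Then the assignment extends to a realization.*
2. *Let $r$ be the number of ticks of $\ell_0$, and $L$ the product of the nonzero numbers of ticks of the cycles. Then $\mu$ is available for $q$ on $r+L\mathbb N$.*

*Proof.* (1) Let $\theta$ be any realization. It works as it is if $\zeta=\mathsf{int}$, so assume otherwise. By (F1), the targets respect all forced relations.

For a variable $x$, let $D_x$ and $U_x$ be the sets of targeted marks forced weakly below and weakly above $x$. Let $\mathrm{lo}(x)$ be the supremum of the targets in $D_x$, or $0$ if there are none. Let $\mathrm{hi}(x)$ be the infimum of the targets in $U_x$, or $1$ if there are none. If $x$ is forced equal to a targeted mark, both equal its target.

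For every other nonzero $x$ we claim that $\mathrm{lo}(x)<\mathrm{hi}(x)$. This is clear if $D_x$ and $U_x$ are finite. Suppose that $D_x$ is infinite; the other case is symmetric.

- If $U_x$ is empty, then $\zeta\ne\mathsf{high}$ by (F3), so $\mathrm{lo}(x)<1$.
- Otherwise, some mark is forced above infinitely many later marks, so $R_1={\downarrow}$. Then $\mathrm{lo}(x)$ is attained. Moreover $U_x$ is finite, since an infinite $U_x$ would likewise give $R_1={\uparrow}$.

The claim follows. Give each nonzero $x$ the phase
$$(1-\theta(x))\,\mathrm{lo}(x)+\theta(x)\,\mathrm{hi}(x)\in(0,1).$$
The maps $\mathrm{lo}$ and $\mathrm{hi}$ are monotone, and $\theta$ is strictly monotone. So a forced strict inequality is preserved if one of its sides has $\mathrm{lo}<\mathrm{hi}$. Otherwise it relates two targets, and it is preserved by (F1).

(2) Let $X=\{t_1<t_2<\cdots\}$ have mode $\mu$ and rows in $r+L\mathbb N$. Reach the row of $t_1$ by $\ell_0$ and a power of $\ell_1$. If $t_i$ and $t_{i+1}$ are first separated at depth $j$ of the block structure, continue with the power of $\ell_j$ that reaches the row of $t_{i+1}$. Use a single $\ell_j$ if $R_j=\mathsf b$. Now apply (1) with targets $\mathrm{ph}(t_i)$, and then Lemma 2. ∎

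### 3.2 Bounding the Length of Patterns

Call a flower *nested* if

- it is lock-step,
- the profiles $f_j$ of its cycles satisfy $f_if_j=f_{\min(i,j)}$ for all $i,j$, and
- $f_j$ does force $R_j$ between the marks whenever $R_j\ne*$.

A large network may force a long alternation of $\uparrow$ and $\downarrow$. A single process has too few registers to do so, and the next lemma exploits this.

**Lemma 5.** *Let $D=2k+5$, $z\in\{\varepsilon,\mathsf b\}$ and $P\ge1$. Consider a nested flower for $q$ and $(R_1\cdots R_Dz,\zeta)$, where $R_1,\dots,R_D$ alternate between $\uparrow$ and $\downarrow$ and $\ell_0$ has $r$ ticks. Then $(R_1{*}z,\zeta)$ is available for $q$ on an infinite subset of $r+P\mathbb N$.*

*Proof.* **A redundant level for each process.** Fix a process $p$. Consider the equality classes of its registers at the vertex of the flower, including $0$, and add a top element $\top$.

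For a class $c$ at the start of $\ell_j$, let $u_j(c)$ be the least class at the end that the $p$-constraints force weakly above $c$, or $\top$ if there is none. Let $v_j(c)$ be the greatest class that they force weakly below $c$. Let both maps fix $\top$. They determine the $p$-profile, and they compose along paths.

Thus $u_j$ is idempotent and $u_j=u_ju_{j+1}=u_{j+1}u_j$. The image of $u_j$ is therefore contained in that of $u_{j+1}$, and equal images imply equal maps. The same holds for $v_j$. The sum of the two image sizes lies in $[4,2K+4]$, while there are $2K+2$ indices $2,\dots,D$. Hence there is $j(p)\in[2,D-1]$ such that $\ell_{j(p)}$ and $\ell_{j(p)+1}$ have the same $p$-profile.

**An itinerary for each process.** Passing to powers, assume that $\ell_1,\dots,\ell_D$ all have $L_0$ ticks. Put $L=3PL_0$. Let $X$ be an infinite set of mode $(R_1{*}z,\zeta)$, with blocks $X_1,X_2,\dots$ and rows in $r+L+L\mathbb N$.

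For a row $\rho$ containing $s\ge1$ points of $X$, put
$$B_\rho=\ell_D\,\ell_{D+1}^{\,s-1}\,\ell_D .$$
By the marks of $B_\rho$ we mean those at its $s$ inner junctions.

Let $\Pi_p$ be the itinerary that lists the $B_\rho$ in order, each preceded by a nonempty *filler*. The filler is a power of $\ell_{j(p)}$ between two rows of the same $X_i$, and a power of $\ell_1$ otherwise. Choose the exponents so that the marks of $B_\rho$ lie in row $\rho$.

Call a variable *central for $\rho$* if it is forced weakly between two marks of $B_\rho$, possibly the same one. We need two facts.

(i) *Central variables are created inside $B_\rho$.* By Lemma 3, it suffices to show that no register at either end of $B_\rho$ is central. The profile from every mark to the end is $f_D$. If a final register were central, $f_D$ would force it equal to the initial mark. In $\ell_D\ell_D$, the first two marks would then both equal this register, although $f_D$ forces them apart. The argument for the start is symmetric.

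(ii) *In $\Pi_p$, the $p$-constraints force no relation between central variables of different rows of the same $X_i$.* Such a relation would persist if the fillers in between were replaced by $\ell_{j(p)+1}$. But the full constraints force $R_{j(p)}$ between the two variables before this replacement, and the opposite strict relation after it.

**Realizations.** Choose disjoint closed intervals $I_i\subset(0,1)$ whose union lies in zone $\zeta$, such that the interior of $I_i$ contains the phases of $X_i$. By Lemma 4(1), $\Pi_p$ has a realization $\theta_p$ in which the marks for the rows of $X_i$ lie in $I_i$. Each $B_\rho$ also has a realization $\lambda_\rho$ whose marks are exactly the phases of $X$ in row $\rho$.

Let $\kappa^-$ and $\kappa^+$ be strictly increasing maps that are the identity outside the $I_i$. Let them map each $I_i$ into its part below, respectively above, all phases of $X_i$. Then $\kappa^-\theta_p$ and $\kappa^+\theta_p$ realize $\Pi_p$.

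We define an additional process $p^\circ$, which takes the transitions of $p$ in $\Pi_p$. It gives a variable $x$ the phase

- $\lambda_\rho(x)$, if $x$ is central for $\rho$;
- otherwise $\kappa^+\theta_p(x)$, if $\theta_p(x)\in I_i$ and the $p$-constraints force $x$ above a central variable of a row of $X_i$;
- $\kappa^-\theta_p(x)$ in all other cases.

This assignment satisfies the $p$-constraints. We only need to check two variables whose $\theta_p$-values lie in the same $I_i$. There, phases of the third kind lie below those of the first kind, which lie below those of the second.

A variable forced weakly above one of the first or second kind is not of the third kind. A variable of the second kind is not forced weakly below a central one: by (ii), it would lie between central variables of one row, and so be central itself. Finally, two variables of the same kind that are related by a $p$-constraint get their phases from one realization. For central variables this again uses (ii).

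**The plan.** For every $p$, take the process $p^\circ$ and the two full networks $\kappa^-\theta_p$ and $\kappa^+\theta_p$. They all share the ticks and the stages of the $B_\rho$. Between these, list the filler stages of the different $\Pi_p$ one after another.

A guarded event of $p^\circ$ at a noncentral variable is matched in one of its two full networks. A guarded event at a central variable is matched in $B_\rho$ by some process $p'$. By (i), the process $p'^\circ$ stutters in that stage at the same phase. So this is a plan. The additional copy of the distinguished process covers $\{q\}\times X$. ∎

### 3.3 The Decomposition

We use Simon's theorem [10]: for a morphism into a finite semigroup, every nonempty word has a factorization tree whose height is bounded in terms of the semigroup alone. In this tree, each inner node either has two children, or has children that all map to the same idempotent.

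**Lemma 6.** *Let $\{q\}\times X$ be locally finite and coverable, and let $P\ge1$. Then $X$ is the union of a finite set and finitely many sets $Y$ with the following property. The rows of $Y$ lie in one residue class modulo $P$, and $Y$ has a non-point mode, of pattern length at most $2k+5$, that is available for $q$ on an infinite subset of this class.*

*Proof.* **Coloring.** Take the lock-step path of a covering computation. By Ramsey's theorem, it factors as $u_0u_1u_2\cdots$, where $u_1,u_2,\dots$ have the same idempotent profile. This profile has a tick. Put the factorization trees of $u_1,u_2,\dots$ under a common root, and discard the finitely many points of $X$ in $u_0$.

Each remaining $t\in X$ has a leaf, namely its stuttering stage. Color $t$ by the vertex at its cut, by $\mathrm{row}(t)\bmod P$, and by whether $\mathrm{ph}(t)\le\frac12$. Add to the color, for each non-root node on its branch,

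- the profiles $\alpha$ and $\beta$ of the parts of the node before and after the cut, with an identity for the empty part, and
- whether the node is a first child, a last child, or another child of even or of odd index.

There are finitely many colors. Let $Y$ be an infinite color class. Number from $1$, top down, the depths at which its nodes are neither first nor last children. We call these depths *levels*. The children of the root form level $1$.

**Cycles.** At level $j$, all siblings have the idempotent profile $e_j=\alpha_j\beta_j$. Split the level-$j$ node of one fixed element of $Y$ at its cut, as $vv'$. Put $\ell_j=v'vv'v$. This is a cycle with profile $f_j=\beta_je_j\alpha_j$. Let $\ell_0$ be the original path up to that cut.

For $i<j$, the profile $\beta_i$ begins with the factor $\beta_je_j$, and $\alpha_i$ ends with the factor $e_j\alpha_j$. It follows that $f_if_j=f_{\min(i,j)}$ for all $i,j$.

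The branches of two elements of $Y$ separate at some level $j$, with at least one whole sibling between them. The path between their cuts thus has profile $f_j$. Let $R_j$ be the relation that $f_j$ forces between the initial and final $\mathit{now}$, or $*$ if there is none. If $R_i$ is $=$, then so is $R_j$ for all $j>i$, as the path $\ell_i\ell_j$ shows.

The levels with ticks form an initial segment. Every other level forces $\uparrow$ or $=$. If one of these forces $\uparrow$, keep it and call its letter $\mathsf b$. Delete the other levels without ticks. The remaining letters form a pattern of $Y$.

We shorten this pattern by deleting further cycles, but never $\ell_1$. If $*$ occurs, keep only the first letter, the first $*$ and a final $\mathsf b$. Otherwise, merge equal adjacent letters. The set $Y$ still has the resulting pattern, which has the form required of a mode.

**The zone.** Choose $\mathsf{int}$ if the phases of $Y$ are $0$. Otherwise choose $\mathsf{high}$ if their supremum is $1$, $\mathsf{low}$ if their infimum is $0$, and $\mathsf{mid}$ in the remaining case. Since blocks are finite, the first letter is compatible with this zone.

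Conditions (F1) and (F2) hold by construction. Suppose that (F3) fails for $\mathsf{high}$. By Lemma 3, $f_1$ then forces some initial register weakly above the final $\mathit{now}$. The value of this register at the first cut of $Y$ bounds almost all phases of $Y$, which contradicts their supremum being $1$. The case $\mathsf{low}$ is symmetric. So we have a nested flower.

If its pattern has fewer than $2k+5$ arrows, apply Lemma 4(2). Otherwise, keep its first $2k+5$ cycles and the cycle for $\mathsf b$, if there is one. Lemma 5 applies, and $Y$ has the resulting pattern $R_1{*}z$. ∎

## 4 Computing the Summary

Lemma 6 leaves finitely many modes, but it does not bound the number of processes or the periods. We now replace flowers by finite witnesses that each process can check on its own.

### 4.1 Witnesses

For $d\ge1$, order the set
$$\Phi_d=\{0\}\ \cup\ \Big(\{-,+\}\times\big(\mathbb Q\times\{1,\dots,6\}\times\mathbb Q\big)^d\times\mathbb Q\Big)$$
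lexicographically, with $0$ least. A nonzero element has a *side* in $\{-,+\}$ and $d$ *digits*. The partial map $\sigma_j$ fixes $0$ and changes the $j$-th digit by
$$1\mapsto2,\qquad4\mapsto3,\qquad5\mapsto5 .$$
It is undefined on the other digits, and it is strictly increasing on its domain.

A *witness* for $q$ and $(R_1\cdots R_d,\zeta)$ is a finite plan over $\Phi_d$ with cuts
$$a_1\le\dots\le a_d\le c\le b_d\le\dots\le b_1$$
that satisfies the following conditions.

- **(W1)** Each process has the same control state at $a_j$ and $b_j$. Its registers at $b_j$ are the $\sigma_j$-images of those at $a_j$. There is a tick between these cuts if and only if $R_j\ne\mathsf b$.
- **(W2)** At $c$, some process is in $q$. Its phase $\varphi=\mathit{now}$ is $0$ if $\zeta=\mathsf{int}$. Otherwise, the $j$-th digit of $\varphi$ is $1$ for $R_j\in\{\uparrow,\mathsf b\}$, and it is $4$, $5$ or $6$ for $R_j$ equal to $\downarrow$, $=$ or $*$, respectively.
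- **(W3)** If $\zeta=\mathsf{high}$, then $\varphi$ has side $+$, and every register at $a_1$ with side $+$ has first digit $1$. If $\zeta=\mathsf{low}$, the same holds with side $-$ and digit $4$.

For a point mode we use $\Phi_1$ and cuts $c\le a_1\le b_1$. We require (W1) with a tick, and a process in $q$ at $c$ whose phase is $0$ exactly when $\zeta=\mathsf{int}$.

The *word* of a witness is its sequence of ticks and cut names. Its *row* is the number of ticks before $c$.

**Lemma 7.** *A witness of row $r$ for a non-point mode makes this mode available for $q$ on $r+L\mathbb N$, where $L\ge1$ depends only on the numbers of ticks between the cuts $a_j$ and $b_j$. A witness for a point mode makes it available on $\{r\}$.*

*Proof.* Since $\sigma_j$ is strictly increasing, $a_j$ and $b_j$ have the same vertex. For a point mode, repeat this cycle forever and realize the path. An increasing bijection of $[0,1)$ then moves a nonzero phase at $c$ to any other nonzero phase.

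For the other modes, let $\ell_0$ lead to $c$. Let $\ell_j$ go from $c$ to $b_j$, *jump* to $a_j$, and continue to $c$. By Lemma 4, it suffices to show that this is a flower. Condition (F2) is clear.

By Lemma 3, a forced chain can be routed forward through an itinerary. Follow the witness phases along it. They change monotonically, except that a jump of $\ell_j$ applies $\sigma_j^{-1}$.

Consider a chain between marks of level $j$. It starts and ends at $\varphi$, which we may assume to be nonzero. No jump changes the components before the $j$-th digit, so these components are constant. There is at least one jump of $\ell_j$, and each such jump changes the $j$-th digit by $2\mapsto1$, $3\mapsto4$ or $5\mapsto5$. Hence:

- From digit $1$, a descending chain cannot make such a jump.
- From digit $4$, an ascending chain must jump at digit $5$, and it never returns to $4$.
- From digit $6$, an ascending chain cannot jump, and a descending chain never returns to $6$.
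- From digit $5$, a returning chain makes all its jumps at digit $5$. Here $j=d$, so the jumps change nothing, and the chain consists of equalities.

This proves (F1).

For (F3), let $\zeta=\mathsf{high}$. A descending chain that ends at a mark has side $+$ throughout. By (W3), its first digit is $1$ after each jump of $\ell_1$, and $2$ before the next one. So its first rational component strictly decreases between these jumps. The witness has finitely many phases, so such chains cross boundedly many jumps of $\ell_1$. Thus no variable is forced weakly above infinitely many marks. The case $\mathsf{low}$ is symmetric. ∎

**Rich Sets.** For the converse we use test sets. A finite set is *$N$-rich*

- for $\varepsilon$, if it is a single point;
- for $\mathsf b$, if it consists of $N$ points in one row;
- for $Rw$ with $R\in\{\uparrow,\downarrow,=\}$, if it has this pattern with $N$ blocks, each $N$-rich for $w$;
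- for $*z$, if there are $N$ disjoint closed intervals of phases, called *places*, such that the set consists of $N$ consecutive groups of blocks, and each group has one $N$-rich block for $z$ inside each place.

In the last three cases, we call the points, the blocks and the groups, respectively, the *parts* of the set.

**Lemma 8.** *If a non-point mode is available for $q$ on an infinite set $S$, then it has witnesses with row in $S$ and with arbitrarily many ticks before $a_1$. If $\{(q,t)\}$ is coverable, the corresponding point mode has a witness of row $\mathrm{row}(t)$.*

*Proof.* Choose an infinite set of the given mode with rows in $S$, as follows. If $R_1\ne*$, its $i$-th part is an $i$-rich block. If $R_1=*$, fix infinitely many disjoint places, and let the $i$-th part contain an $i$-rich block inside each of the first $i$ places. In zone $\mathsf{high}$, let the phases of the blocks, respectively the places, tend to $1$. In zone $\mathsf{low}$, let them tend to $0$. Take a lock-step plan that covers this set, with $n$ processes.

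We treat the levels $j=1,\dots,d$ in turn, moving into one block at each level. We maintain a partition of $(0,1)$ into intervals, called *cells*. The cells are labeled increasingly by prefixes of elements of $\Phi_d$. Initially there are two cells, labeled $-$ and $+$. The number of cells will be bounded in terms of $n$, $k$ and $d$. So all uses of the finite Ramsey theorem below are justified if level $1$ selects a sufficiently late part.

**Choosing the cuts.** For each part, take the cut of its first point. Form a vector from the register values at this cut. If $R_j\neq*$, append the least and the greatest phase of the part. We ignore coordinates equal to $0$.

By Ramsey's theorem, choose three parts, with vectors $x,x',x''$, such that their cuts have the same vertex and each coordinate stays in one cell. We also require the pairs $(x,x')$, $(x,x'')$ and $(x',x'')$ to have the same order type. Let $a_j$ and $b_j$ be the first two of these cuts.

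**Columns.** Let $J_u$ be the closed interval with endpoints $x_u$ and $x'_u$. Call the connected components of the union of these intervals *columns*. Each column lies in one cell. We claim that a column is either a single point, or has all its $x$-values strictly below all its $x'$-values, or the reverse.

Suppose $x_u<x'_u$. Then $x_v=x'_u$ is impossible, since it would give $x_v=x''_u$ as well. Similarly, $x'_v=x_u$ is impossible. Hence, if an endpoint of $J_v$ lies in $J_u$, then
$$x_u\le x_v<x'_u\le x'_v\qquad\text{or}\qquad x_v\le x_u<x'_v\le x'_u .$$
The decreasing case is symmetric. So all coordinates of a column move in the same direction. Moreover, the relation $x_u<x'_v$ is transitive: $x_u<x'_v$ and $x_v<x'_w$ give $x_u<x'_v<x''_w$, and hence $x_u<x'_w$. This proves the claim.

**Refining the cells.** A singleton cell receives the new components $(0,5,0)$. Divide every other cell into its columns and the gaps between them. Number these from left to right; this is the first new component.

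Gaps receive digit $6$, and one-point columns receive digit $5$, both with third component $0$. Split every other column between its $x$-values and its $x'$-values. From left to right, its two halves receive the digits $1,2$ if it is increasing, and $3,4$ if it is decreasing.

Within each half, make each register value from $x$ or $x'$ a singleton cell. Give the $i$-th such value the third component $2i$, and give the remaining intervals the odd numbers in order.

Corresponding register values at $a_j$ and $b_j$ now have labels related by $\sigma_j$. They are singleton cells, so this remains true at all later levels.

**Descending.** If $R_j\ne*$, the two appended coordinates lie in the same column. All phases of the first chosen part therefore have the digit required by (W2). We continue inside this part.

If $R_j=*$ and $j>1$, fix in advance more places than $nK$ plus the number of cells. In the Ramsey step, also require each coordinate to keep its position relative to their endpoints. At most $nK$ of these places meet a column, and fewer places than there are cells meet two cells. So one place lies in a gap. We continue inside the block of the first chosen group in that place.

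**The first level.** For $j=1$, use the infinite Ramsey theorem before fixing the two initial cells. Each coordinate is then constant or strictly monotone, so it has a limit. In zone $\mathsf{high}$, separate the two cells above all limits smaller than $1$. In zone $\mathsf{low}$, separate them below all positive limits. Otherwise, separate them at any point that is not a limit.

If $R_1=*$, select a place that contains no limit and lies in one cell, on the side required by (W3).

After dropping finitely many parts, each coordinate stays in one cell, and on one side of the selected place. That place then lies in a gap. A coordinate tending to $1$ is increasing, and a nonzero coordinate tending to $0$ is decreasing. This gives (W3).

After the last level, a single point remains. Let $c$ be its cut. Use the last rational component to order the finitely many phases up to $b_1$ within each cell, with $0$ for singleton cells. This embeds these phases into $\Phi_d$ and yields a witness.

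For a point mode, let $c$ be the cut of $t$, and apply the first level to the cuts that follow later ticks. ∎

### 4.2 Regularity of Witnesses

For $y,y'\in\mathbb Q^h$, the *direction* of $y'$ from $y$ is $0$ if $y'=y$. Otherwise it is $(i,\pm)$, where $i$ is the first differing coordinate and $\pm$ is the sign of $y'_i-y_i$.

An *$h$-automaton* reads a finite word. It has finitely many states and finitely many registers over $\mathbb Q^h$, with arbitrary initial values. At each position it may take finitely many steps. A step picks a value, tests the directions among this value and the registers, and updates the registers by copying. It may also *need* or *offer* a symbol at the chosen value.

A word is *solvable* if there is a finite set of accepting runs on it such that some run offers a designated goal symbol, and every need is met by an offer with the same position, symbol and value.

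We use the following consequence of [12]. A system of μ-calculus equations with forward and backward modalities, of size $s$, translates into a two-way alternating parity automaton of polynomial size. On finite words, it therefore translates into a nondeterministic finite automaton (NFA) in time $2^{\mathrm{poly}(s)}$.

**Lemma 9.** *The solvable words of an $h$-automaton form a regular language. An NFA for it is computable in time $2^{\mathrm{poly}(s)}$. Here $s$ bounds $2^h$, the numbers of states, letters and symbols, and the number of direction types of the registers together with two further values.*

*Proof.* Fix a word. An *item* is a pair of a position and a symbol. A *context* $E$ assigns a set $E_\delta$ of items to each direction $\delta$. An item is *supported* by $E$ if some accepting run offers it at some value $y$, and every item needed by this run in direction $\delta$ from $y$ belongs to $E_\delta$.

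We define predicates $V_i(E;S)$, where $S$ is a set of items and $E$ lists the sets for the directions $(1,\pm),\dots,(i,\pm)$.

- $V_h(E;S)$ holds if every item of $S$ is supported by $E$ together with $E_0=S$.
- $V_{i-1}(E;S)$ holds if $S$ is the union of a finite sequence $S_1,\dots,S_M$ such that, for all $j$,
$$V_i\Big(E,\ \bigcup_{l<j}S_l,\ \bigcup_{l>j}S_l\ ;\ S_j\Big).$$

We claim that the word is solvable if and only if $V_0(S)$ holds for some $S$ containing a goal item.

**From runs to predicates.** Arrange the values of all offers in their prefix tree. Label each node with the items offered at values below it. Induction from the leaves gives $V_i$ at depth $i$. The context of a node is formed from the labels of the left and right siblings along its branch.

**From predicates to runs.** Unfold $V_0(S)$ into a finite ordered tree with leaves at depth $h$. For each leaf $v$ and each item $a$ in its label, fix a supporting run $\rho_{v,a}$. Let $g$ exceed the number of values in each of these runs.

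Assign to the $j$-th of $M$ siblings the integer interval
$$[-(M+1-j)g,\ jg].$$
For a leaf $v$, let $D(v)\subseteq\mathbb Z^h$ be the product of the intervals along its branch.

For every $y\in D(v)$, take a copy of $\rho_{v,a}$, with all directions preserved, that offers $a$ at $y$. A value in direction $(i,\pm)$ agrees with $y$ before coordinate $i$. Choose its $i$-th coordinate among the $g$ integers just below $\min(y_i,0)$ if the sign is $-$. Choose it among the $g$ integers just above $\max(y_i,0)$ if the sign is $+$. Choose its later coordinates in $[1,g]$.

Suppose that this copy needs an item $a'$ at a value $y'$ in direction $(i,-)$. Then $a'$ labels a leaf $v'$ below a left sibling of the depth-$i$ node on the branch of $v$. The interval of that sibling extends at least $g$ further to the left, and every interval contains $[-g,g]$. Hence $y'\in D(v')$, and a copy of $\rho_{v',a'}$ meets the need. Direction $(i,+)$ is symmetric, and direction $0$ is served by the copies for $v$. These finitely many copies show that the word is solvable.

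**A fixpoint formula.** By induction, $V_i$ is monotone in $E$, holds for $S=\emptyset$, and is closed under unions in $S$. Let $G_i(E;U)$ be the largest $S\subseteq U$ that satisfies $V_i(E;S)$. Write $\mathrm{Supp}$ for the set of supported items. Then
$$G_h(E;U)=\mathrm{gfp}\,S.\ U\cap\mathrm{Supp}(E,S),$$
$$G_{i-1}(E;U)=\mathrm{gfp}\,S.\ U\cap\big(\mathrm{lfp}\,Z.\,G_i(E,Z,S;S)\big)\cap\big(\mathrm{lfp}\,Z.\,G_i(E,S,Z;S)\big).$$

To verify the second equation, take a sequence witnessing $V_{i-1}(E;S)$. Induction from the left puts all its sets into the first least fixpoint, and induction from the right puts them into the second. Conversely, suppose that both least fixpoints equal $S$. List the approximants of the first, followed by those of the second in reverse order. This sequence witnesses $V_{i-1}(E;S)$.

Finally, whether a step is possible depends only on the direction type of the registers and $y$. So $\mathrm{Supp}$ is defined by forward reachability from an initial state and backward reachability from an accepting state, over positions, states and direction types. This takes $\mathrm{poly}(s)$ fixpoint equations. The formula for $G_0$ uses $2^h$ copies of them, and the result cited above applies. ∎

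**Corollary 1.** *For each location and each mode of pattern length $O(k)$, an NFA for the words of its witnesses is computable in doubly exponential time.*

*Proof.* Let an $h$-automaton, with $h=2d+2$, simulate one process on a word of ticks, stages and cut names. A value consists of the rational components of a phase and one further coordinate. The side, the digits, and whether the phase is $0$ are kept in the state and attached to the symbols. The whole value, ordered lexicographically, serves as the tie-breaker.

Guarded events need their guard location, and stuttering events offer their location. The automaton stores its control state and registers at $a_j$ and checks (W1) at $b_j$. This is possible because $\sigma_j$ changes only a digit. It checks the register condition of (W3) at $a_1$. It offers the goal at $c$ if it is in $q$ with a suitable phase.

Here $s$ is exponential in $|A|$. Apply Lemma 9, intersect with the regular conditions on the ticks and cut names, and erase the stage letters. ∎

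### 4.3 Verification of DTNs

**Theorem 1 (Summary Table).** *Let $A$ be any gTA with $k$ clocks. In doubly exponential time, one can compute a table that summarizes $A$ and has patterns of length at most $2k+5$.*

*Consequently, for every $m$, a divergent computation $\pi$ of $\mathit{UG}(A)^m$ belongs to $\mathcal L|_{[1,m]}(A^\infty)$ if and only if $\mathrm{Req}(\pi)$ is a finite union of sets that fit entries of this table.*

*Proof.* For each $q$ and each mode $\mu$ of pattern length at most $2k+5$, take the NFA of Corollary 1. Let $M$ bound the numbers of states.

Consider a state that lies on a cycle of $P$ ticks, where $1\le P\le M$. Consider the accepted words that have an accepting run visiting this state before the first cut name. For each residue class modulo $P$ that contains the row of such a word, let $r$ be the least such row, and add the entry $(q,\mu,r+P\mathbb N)$. For point modes, also add $(q,\mu,\{r\})$ for each witness row $r<M$. This takes time polynomial in $M$.

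A run on $M$ initial ticks repeats a state. Hence:

> (†) If a witness for $(q,\mu)$ has at least $M$ ticks before its first cut, its row belongs to an entry for $(q,\mu)$.

*Soundness.* Pumping the cycle gives witnesses of all rows $r+iP$, with the same word from the first cut on. For point modes, Lemma 7 finishes the argument. For the other modes, it gives availability on each $r+iP+L\mathbb N$, with one common $L$. The $L$ progressions with $0\le i<L$ cover $r+P\mathbb N$. By Lemma 1, all fitting sets and all their finite unions are coverable.

*Completeness.* Split a locally finite coverable set by location, and apply Lemma 6 with modulus $M!$. Let $Y$ be one of the resulting sets. By Lemma 8 and (†), the residue class of its rows meets the progression of an entry for its mode. The period of this entry divides $M!$, so all but finitely many points of $Y$ fit it. Each of the finitely many remaining points fits a point entry, again by Lemma 8.

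The last statement follows from Lemma 1. ∎

**Bounded Horizons.** Let $H$ be a horizon with supremum $T<\infty$. For $t\in H$, call $(q,t)$ *$H$-good* if $\{(q,t)\}$ is $H$-coverable. If $T\notin H$, call $(q,T)$ $H$-good if $\{q\}\times X$ is $H$-coverable for some $X$ with supremum $T$.

The *code* of $(t,H)$ is a word of $\mathrm{row}(t)$ ticks, a separator, $\mathrm{row}(T)-\mathrm{row}(t)$ ticks, and one more letter. This letter records the order type of $(0,\mathrm{ph}(t),\mathrm{ph}(T))$ and whether $T\in H$.

**Theorem 2.** *A computation $\pi$ of $\mathit{UG}(A)^m$ with bounded horizon $H$ belongs to $\mathcal L|_{[1,m]}(A^\infty)$ if and only if every point in the topological closure of $\mathrm{Req}(\pi)$ is $H$-good. For each $q$, goodness depends only on the code. An NFA for the good codes is computable in doubly exponential time.*

*Proof.* Applying an increasing bijection of $[0,1)$ to all phases preserves computations. So goodness depends only on the code.

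The requests of $\pi$ for $q$ are either finite in number, or form a sequence increasing to $T\notin H$. Any two sequences increasing to $T$ have tails that are related by such a bijection fixing $T$. The first statement now follows from Lemma 1.

It remains to give witnesses to which the proof of Corollary 1 applies. Distinguished phases are encoded in the same way as $0$.

If $T\in H$, use a dense order of phases with a distinguished point $\mathrm{ph}(T)$. Require a last stage in which all processes stutter at this phase. Require also a cut $c$ at which some process is in $q$, with the row and order type given by the code. By Lemma 2, such a plan exists if and only if the code is good.

Now let $T\notin H$, and write $T=r+\psi$ with $r\in\mathbb N$ and $0<\psi\le1$. Use the phases $\Phi_1$. If $\psi<1$, append a distinguished point $\psi$ and a copy of $\mathbb Q$, both fixed by $\sigma_1$. We require:

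- cuts $a_1\le b_1$ in row $r$ that satisfy (W1) without a tick;
- at $a_1$, every register $\mathit{now}$ has side $+$, and every register with side $+$ has first digit $1$;
- a cut $c\le a_1$ as above if $t<T$, and a process in $q$ at $a_1$ if $t=T$.

Given a covering computation, take cuts at times increasing to $T$. If $t=T$, take them where $q$ is occupied. Apply the first level of Lemma 8 for zone $\mathsf{high}$, with $\psi$ in place of $1$. Registers holding a phase at least $\psi$ have not been written in row $r$, so they are constant. This gives such a witness.

Conversely, repeat the cycle from $a_1$ to $b_1$ forever, treating $\psi$ as a constant. Let $\theta$ be a realization. For a nonzero variable $x<\psi$, let $\nu(x)$ be the index of the last junction at which some register $\mathit{now}$ is forced weakly below $x$, or $0$ if there is none. The argument for (F3) in Lemma 7 shows that $\nu(x)$ is finite. Since $\nu$ is monotone, replacing $\theta(x)$ by
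$$\psi\Big(1-\frac1{1+\nu(x)+\theta(x)}\Big)$$
for these variables gives another realization. In it, the event times of every process tend to $T$ from below. Lemma 2 completes the proof. ∎

Tables also answer questions that quantify over all infinite request sets.

**Corollary 2.** *Given gTAs $A$ and $B$ and a set $G$ of common locations, it is decidable whether every locally finite subset of $G\times\mathbb R_{\ge0}$ that is coverable for $A$ is also coverable for $B$.*

*Proof.* Construct both tables with the larger of the two bounds on pattern length. For $q\in G$ and a mode $\mu$, let $S^A$ and $S^B$ be the unions of the row sets of the entries for $(q,\mu)$. We claim that the inclusion holds if and only if $S^A\setminus S^B$ is empty for point modes and finite for all other modes. This condition is decidable.

If it holds, a set fitting an entry of $A$ splits into finitely many sets fitting entries of $B$, and finitely many points. These points are coverable for $A$, and hence for $B$.

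Conversely, assume the inclusion. The condition for point modes follows from Lemma 8. If $S^A\setminus S^B$ were infinite for another mode, that mode would be available on it for $B$. This contradicts Lemma 8 and (†). ∎

## 5 Limits of Simpler Summaries

**Proposition 1.** *For the one-clock beacon network, no timed automaton accepts exactly the divergent local computations. This holds even with silent transitions and any acceptance condition on the sequence of transitions.*

*Proof.* Suppose that such an automaton has $k'$ clocks. Fix $k'+2$ nonzero phases. Consider an idle process that takes its loop at all these phases in every row from $1$ on. View an accepting run on this computation as a path.

By Lemma 3, an infinite class of variables forced equal contains a register at every sufficiently late cut. So at most $k'+1$ nonzero classes are infinite. The loop events therefore belong to infinitely many classes. A realization that separates all classes is an accepting run in which the loop is taken at infinitely many phases. No finite number of beacons can serve it. ∎

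**Proposition 2.** *For every $d\ge1$ there is a gTA with $O(d)$ clocks such that every table summarizing it has a pattern of length at least $d$.*

*Proof.* Let $w_d={\uparrow}{\downarrow}{\uparrow}\cdots$ have length $d$. We use two observations about alternating words $w$.

(a) If a $(c+1)$-rich set for $w$ is split into $c$ sets, one of them contains a $2$-rich set for $w$. Indeed, by induction each block contains a one-colored $2$-rich set, and two blocks yield the same color.

(b) If a set with a $*$-free pattern $u$ contains a $2$-rich set $Z$ for $w$, then $|u|\ge|w|$. We use induction on $|u|$. Say $w={\uparrow}w'$. Increasing pairs connect $Z$. So if $u$ begins with $\downarrow$ or $=$, then $Z$ lies in one block. Each half of $Z$ is a point or is connected by decreasing pairs. So if $u$ begins with $\uparrow$, each half lies in one block.

A clock that is reset whenever it reaches $1$ stores a phase. With $O(d)$ clocks, a *helper* can therefore maintain nested intervals $I_1\supset\dots\supset I_d$ of phases.

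In each row, the helper may pick $j$ and replace $I_j,\dots,I_d$, keeping all intervals nested. The new $I_j$ must lie entirely to the right of the old one if $j$ is odd, and entirely to the left if $j$ is even. Its very first choice is unconstrained. In that row, the helper signals once, at a phase in the new $I_d$, by visiting a location where no time may pass. It guesses the endpoints as they occur, and it blocks time at the end of the row if its guesses were wrong.

Each process initially chooses to be a helper or a *relay*. A relay may visit $q$, for zero time, whenever it observes a signal.

In a divergent computation, the signals of one helper form a finite set together with a set whose pattern is a suffix of $w_d$. By (a) and (b), no set coverable for $q$ contains $N$-rich sets for $w_{d+1}$ for all $N$. So no entry for $q$ contains the letter $*$.

On the other hand, one helper can signal a set containing $N$-rich sets for $w_d$ for all $N$. By (a) and (b), some entry has a pattern of length at least $d$. ∎

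## 6 Conclusion

The local language of every DTN has an exact, computable, finite description. Without invariants on guard locations, each guard is described by one time bound [4]. In general, it is described by periodic sets of rows and by patterns of phases whose length is linear in the number of clocks.

The bound on pattern length is tight up to a constant factor. We have not proved that the doubly exponential running time is optimal, and we have not implemented the construction. It remains open whether tables can be computed by a practical zone-based algorithm.
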